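# PageRank on inhomogeneous random digraphs: sharp tails, extreme ranks, and damping up to one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Olvera-Cravioto proved that the PageRank of a random vertex of an inhomogeneous random digraph converges weakly to a branching-process limit. We show that this limit also describes the tail of the finite graph, with relative error tending to zero, on optimal ranges and for every tail index $\alpha>1$. The largest ranks converge to an explicit Poisson cluster process. We also remove from the weak limit theorem the assumption that the damping factors stay away from one.

## 1. Introduction and results

### The model

Vertex $i\in[n]$ has a type $(w_i,v_i,Q_i,\zeta_i)$: an in-weight $w_i\ge0$, an out-weight $v_i\ge0$, a personalization value and a damping factor. Given the types, the edge indicators $X_{ij}$, $i\ne j$, are independent with means
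$$p_{ij}=1\wedge \frac{v_iw_j}{\theta n}(1+\varphi_{ij}),$$
where $\varphi_{ij}>-1$ may depend on $n$ and the types, as in [9]. There are no loops. We call $(X_{ij})_j$ *row $i$*.

Let $D_i=\sum_jX_{ij}$, $P_{ij}=X_{ij}/(D_i\vee1)$ and $M_{ij}=\zeta_iP_{ij}$. The scale-free PageRank is
$$R_i=\sum_{t\ge0}(QM^t)_i .$$
We put $R_i=\infty$ if $\sum_t(|Q||M|^t)_i=\infty$. Throughout, $\xi$ is a uniformly chosen vertex.

**Assumption A.** The empirical law of the types converges in probability, in the Wasserstein-1 distance, to the law of an integrable vector $(w,v,Q,\zeta)$ with $\mathbb Ew,\mathbb Ev>0$ and $\theta=\mathbb E[w+v]$. Moreover,
$$\frac1n\sum_{i\ne j}\Big|p_{ij}-\Big(1\wedge\frac{v_iw_j}{\theta n}\Big)\Big|\to0\quad\text{in probability.}\tag{1}$$

Put $d(v)=v\,\mathbb Ew/\theta$ and $g(v)=1-e^{-d(v)}$. The limit $\mathcal R$ is defined on a tree whose root has type $(w,v,Q,\zeta)$ and whose other vertices have independent $v$-biased types. Given its type, a vertex has Poisson$(w\,\mathbb Ev/\theta)$ children and, independently, a factor $\zeta/(1+\mathrm{Poisson}(d(v)))$. Then $\mathcal R$ is the sum over all vertices $a$ of $Q_a$ times the product of the factors on the path to $a$, root excluded.

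This series converges absolutely in $L^1$ when $|\zeta|\le1$, since its generation means decay at rate $\mathbb E[w|\zeta|g(v)]/\mathbb Ew<1$.

### Previous results

* Lee and Olvera-Cravioto [9] proved $R_\xi\Rightarrow\mathcal R$ under Assumption A, the bound $\max_i|\zeta_i|\le c<1$, two mixed moment conditions, and independence of $(w,Q)$ and $(v,\zeta)$. The analogue for the configuration model is in [5].
* Olvera-Cravioto [11] removed the moment and independence conditions. We will use her theorem: *under Assumption A and $\max_i|\zeta_i|\le c<1$, the law of $R_\xi$ given the types converges to that of $\mathcal R$ in Wasserstein-1 distance, in probability.* She also found tail asymptotics for $\mathcal R$, extending [8, 12].
* Garavaglia, van der Hofstad and Litvak [7] proved weak convergence, for a fixed damping factor, on all locally convergent digraphs.

These results take $n\to\infty$ at a fixed threshold, so they do not describe the top $o(n)$ vertices.

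The strongest result I know for growing thresholds is due to Cai, Caputo, Perarnau and Quattropani [4]. They treat the directed configuration model with bounded out-degrees, all at least $2$, and in-degree tail index $\alpha>2$. For $a<1/\alpha$, they show that the proportion of ranks above $n^a$ is $n^{-a\alpha+o(1)}$. They also study the bulk and the maximum of the stationary distribution. Markovich [10] studies extremal indices of PageRank-type sums, taking the tail and extremal indices of the neighbours' scores as given.

### New results

**Theorem 1.** *Under Assumption A and $\max_i|\zeta_i|\le1$, we have $\mathbb P(R_\xi=\infty)\to0$ and $R_\xi\Rightarrow\mathcal R$.*

Thus the damping factors may tend to one at any speed, or equal one. The main theorem concerns scale-free graphs.

**Assumption B.**

1. The types are i.i.d. and integrable, with $\mathbb Ew,\mathbb Ev>0$, $Q\ge0$ and $0\le\zeta\le1$.
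2. We have $p_{ij}=f(v_iw_j/L)$, where $t/(1+t)\le f(t)\le t\wedge1$, and $L$ is either $\theta n$ or $\sum_i(w_i+v_i)$.
3. Vertex $i$ uses the damping factor $s_n\zeta_i$, so that $M_{ij}=s_n\zeta_iP_{ij}$. Here $s_n\to1$ and $\gamma_n:=1-s_n\|\zeta\|_\infty\ge0$.
4. Define
$$m=\frac{\mathbb E[Q\zeta g(v)]}{\mathbb E[w(1-\zeta g(v))]},\qquad Y=Q+mw,\qquad \bar F(x)=\mathbb P(Y>x).$$
Then $m>0$, and $\bar F$ is regularly varying with index $-\alpha<-1$. As $x\to\infty$, the law of $(v,\zeta)$ given $Y>x$ converges to a law $\nu$ on $[0,\infty]\times[0,1]$.

Item 2 covers the Chung–Lu, Norros–Reittu and generalized random graphs. Classical PageRank with damping factor $c_n\to c\in(0,1]$ is, up to normalization, the case $Q\equiv1$, $\zeta\equiv c$, $s_n=c_n/c$. In that case item 4 holds if $w$ is regularly varying with index $-\alpha$ and, for instance, $v$ is independent of $w$ or is a positive increasing function of it.

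Let $Y_i=Q_i+mw_i$, and choose $a_n$ with $n\bar F(a_n)\to1$.

We need a second, *forward* tree $\mathfrak T$. Its root $o$ has $(v,\zeta)\sim\nu$, and its other vertices have independent $w$-biased types. A vertex $a$ has $D_a\sim\mathrm{Poisson}(d(v_a))$ children, except that $D_o=0$ if $v_o=\infty$. Set $\Pi_o=1$, and $\Pi_b=\Pi_a\zeta_a/D_a$ for each child $b$ of $a$. With $\chi(v,\zeta)=\zeta^\alpha\,\mathbb E[D^{1-\alpha};D\ge1\mid v]$, put
$$K=\mathbb E\sum_{a\in\mathfrak T}\Pi_a^\alpha=1+\frac{\int\chi\,d\nu}{1-\mathbb E[w\chi(v,\zeta)]/\mathbb Ew}<\infty .$$

**Theorem 2.** *Suppose Assumption B holds.*

**(a)** *$\mathbb P(\mathcal R>x)\sim K\bar F(x)$ as $x\to\infty$.*

**(b)** *Suppose $\|\zeta\|_\infty<1$ and the law of $v/x$ given $Y>x$ is tight as $x\to\infty$. Then, for every $x_n\to\infty$ with $x_n=o(n)$,*
$$\frac{\mathbb P(R_\xi>x_n)}{\mathbb P(\mathcal R>x_n)}\to1 .$$

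**(c)** *For any $\gamma_n\ge0$ and every $x_n\to\infty$ with $x_n=o(a_n)$,*
$$\frac{\#\{i:R_i>x_n\}}{n\,\mathbb P(\mathcal R>x_n)}\to1\quad\text{in probability.}$$

**(d)** *Suppose $\gamma_na_n\to\infty$. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process, and let $\mathfrak T_1,\mathfrak T_2,\dots$ be independent copies of $\mathfrak T$, independent of it. Then, as point processes on $(r_0,\infty)\times[0,\infty)$ for every $r_0>0$,*
$$\sum_{i=1}^n\delta_{(R_i/a_n,\;Y_i/a_n)}\Rightarrow\sum_{l\ge1}\sum_{a\in\mathfrak T_l}\delta_{\Gamma_l^{-1/\alpha}(\Pi_a,\;\mathbf 1\{a=o\})}.$$

The tightness condition in (b) holds if $\nu(v=\infty)=0$ or if $\mathbb P(v>x)=O(\bar F(x))$. Part (a) is essentially known when $\|\zeta\|_\infty<1$ [11]. Parts (b)–(d) are the main new results.

Compared with [4], which concerns a different graph model, the error factor $n^{o(1)}$ becomes $1+o(1)$. We also allow infinite-variance in-degrees and unbounded out-degrees, and we identify the joint law of the top ranks.

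The largest degrees in models of this kind have a Poisson limit [2]. The largest ranks come in clusters, and this changes the ranking.

**Corollary 3.** *In the setting of (d), $\mathbb P(\max_iR_i\le ta_n)\to e^{-t^{-\alpha}}$ for $t>0$, and $\max_i R_i/\max_i Y_i\to1$ in probability. If also $\|\zeta\|_\infty<1$, then the rankings by $R$ and by $Y$ agree in first place with probability tending to $1$. They agree in second place with probability tending to $1-\mathbb E[(\zeta_o/D_o)^\alpha;D_o\ge1]$.*

None of the three growth conditions in (b)–(d) can be relaxed in general, as shown in Section 6.

The main tool is Lemma 5, an estimate on the whole range of several undamped random walks. Computing moments with several walkers in an unexposed graph is an idea used in [3, 4]. The approximation by a few large contributions follows the approach of Davis and Resnick [6] to moving averages.

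## 2. Walkers in the random digraph

In this section the types are deterministic, and $t_{ij}/(1+t_{ij})\le p_{ij}\le t_{ij}\wedge1$ for $i\ne j$, where $t_{ij}=v_iw_j/L$. Define
$$u_j=1+w_j+|Q_j|,\qquad U=\sum_ju_j,\qquad \pi_j=u_j/U,$$
$$\lambda_a=\sum_jp_{aj},\qquad Z_a=\frac{\lambda_a}{1+D_a}.$$
Fix $\delta\in(0,1)$ and $n\ge4/\delta$, and let $I=\{l:w_l\ge\delta,\ v_l\le1/\delta\}$. We assume
$$U\le n/\delta,\qquad L\ge\delta n,\qquad \max_jw_j\le\delta^2n/2,\qquad |I|\ge\delta n.\tag{2}$$
In particular $\delta u_j/n\le\pi_j\le u_j/n$. Constants $C$ depend only on $\delta$ and on the fixed integers in each statement.

**Lemma 4.**

1. *$p_{aj}\le C\lambda_a\pi_j$, and $p_{al}\ge\lambda_a/(Cn)$ for $l\in I\setminus\{a\}$.*
2. *$\mathbb P(D_l=0)\ge1/C$ for $l\in I$.*
3. *$\mathbb EZ_a^\beta\le C$ for each integer $\beta\ge1$, and $\mathbb EP_{aj}\le C\pi_j$.*

*Proof.* Let $\sigma=1\wedge(v_a/L)$. Then $p_{aj}\le\sigma u_j$, and $p_{al}\ge\delta\sigma/2$ for $l\in I\setminus\{a\}$. Hence $\delta^2\sigma n/4\le\lambda_a\le\sigma n/\delta$, which gives part 1.

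For $l\in I$ we have $p_{lj}\le w_j/(\delta^2n)\le1/2$ and $\lambda_l\le\delta^{-3}$. Hence $\mathbb P(D_l=0)\ge e^{-2\delta^{-3}}$.

Chernoff's bound $\mathbb P(D_a\le\lambda_a/2)\le e^{-\lambda_a/8}$ gives $\mathbb EZ_a^\beta\le2^\beta+\lambda_a^\beta e^{-\lambda_a/8}\le C$. Finally,
$$\mathbb EP_{aj}=p_{aj}\,\mathbb E\frac1{1+D_a-X_{aj}}\le2p_{aj}\,\mathbb E\frac1{1+D_a}\le C\pi_j.\qquad\square$$

A *walker* starts from $\pi$, moves according to $P$, and dies at a vertex of out-degree zero. It may live forever. Run $q$ walkers one after another, independently given the graph.

A *discovery* is either the start of a walker or the first traversal of an edge by any walker. Its *head* is the vertex reached. Let $b_1,\dots,b_N$ be the successive heads. Then $T=\{b_1,\dots,b_N\}$ is the set of visited vertices. Probabilities below average over both the graph and the walkers.

**Lemma 5.** *For integers $\beta,\ell\ge0$ and vertices $j_1,\dots,j_\ell$, not necessarily distinct,*
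$$\mathbb E\big[|T|^\beta;\ (j_1,\dots,j_\ell)\text{ is a subsequence of }(b_1,\dots,b_N)\big]\le C\pi_{j_1}\cdots\pi_{j_\ell}.$$

*Proof.* List the out-neighbours of each vertex in a uniformly random order, and reveal $D_a$ when $a$ is first visited. Suppose a walker is at $a$ and $s$ edges out of $a$ have been used. With probability $s/D_a$ it follows a uniformly chosen used edge. Otherwise it follows the next edge in the list. This generates the correct law.

Let $\mathcal F_r$ contain everything revealed just before $b_{r+1}$ is revealed. Moves between discoveries depend only on revealed data and the walkers' own randomness. This remains true if a walker circulates forever, in which case we pass to the next walker.

Thus $\{N>r\}\in\mathcal F_r$. Given $\mathcal F_r$, the rows are independent. Unvisited rows have their original law, and a visited row is conditioned only on its degree and an initial segment of its list.

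Put
$$\Xi_r=1+\sum_{a\in\{b_1,\dots,b_r\}}(1+Z_a),\qquad \Xi=\Xi_N.$$
Then $|T|\le\Xi$ and $N\le q+\Xi^2$. We prove two bounds on $\{N>r\}$:
$$\mathbb P(b_{r+1}=j\mid\mathcal F_r)\le C\,\Xi_r^2\,\pi_j,\tag{3}$$
$$\mathbb E[\Xi^\beta\mid\mathcal F_r,b_{r+1}]\le C\,\Xi_r^{2\beta}.\tag{4}$$

*Proof of (3).* The bound is clear for the start of a walker. Otherwise, let the new edge leave $a$. Let $S$ be the set of known out-neighbours of $a$, and let $s=|S|<D_a$. Note that $s+2\le\Xi_r$ and $Z_a\le\Xi_r$.

The remaining out-neighbours form a Bernoulli random set $W$ conditioned to have size $D_a-s$. For $j\notin S\cup\{a\}$, the probability in (3) is $z_j=\mathbb P(j\in W)/(D_a-s)$. There are three cases.

If $s+1>\delta n/2$, then $\Xi_r\pi_j\ge\delta^2/2$, and (3) is trivial.

If $p_{aj}>1/2$, then Lemma 4 gives
$$z_j\le\frac1{D_a-s}\le\frac{2p_{aj}(s+2)}{D_a+1}\le C\pi_j(s+2)Z_a\le C\pi_j\Xi_r^2.$$

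In the remaining case, take $l\in I\setminus(S\cup\{a\})$. The odds ratio satisfies
$$\frac{p_{aj}(1-p_{al})}{(1-p_{aj})p_{al}}\le\frac{2t_{aj}}{t_{al}}\le\frac{2u_j}\delta.$$
Exchanging $j$ and $l$ in the sets that contain exactly one of them gives $z_j\le(2u_j/\delta)z_l$. There are at least $\delta n/2$ choices of $l$, and $\sum_l z_l\le1$. Hence $z_j\le4u_j/(\delta^2n)\le C\pi_j$.

*Proof of (4).* Let $N'$ be the number of vertices first visited at discoveries $r+1,r+2,\dots$. If $\Xi_r>\delta n/4$, then $N'\le n\le C\Xi_r$. Suppose therefore that $\Xi_r\le\delta n/4$.

Consider a first arrival at a vertex $a$, at a time when at most $\delta n/2$ vertices have been visited. If $\lambda_a\le1/2$, the walker dies at $a$ with probability at least $1/2$. If $\lambda_a>1/2$, Jensen's inequality shows that it moves to each unvisited $l\in I$ with probability at least $p_{al}/(1+\lambda_a)\ge1/(Cn)$. It then dies at $l$ with probability at least $1/C$.

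In both cases, with conditional probability at least some $\eta=\eta(\delta)>0$, it dies at $a$ or at the next new vertex. Apply this at every second new vertex. There are at most $q$ deaths, so for integers $t\le\delta n/4$,
$$\mathbb P(N'>t\mid\mathcal F_r,b_{r+1})\le\mathbb P(\mathrm{Bin}(\lfloor t/2\rfloor,\eta)<q)\le Ce^{-t/C}.$$
Since $N'\le n$, the exponential bound extends to all $t$ with a larger $C$.

Let $Z^{(1)},\dots,Z^{(N')}$ be the values of $Z$ at the new vertices. For $\beta\ge1$,
$$(\Xi-\Xi_r)^\beta\le (N')^{\beta-1}\sum_{i\le N'}(1+Z^{(i)})^\beta\le (N')^{2\beta}+\sum_{i\le N'}(1+Z^{(i)})^{2\beta}.$$
Each $Z^{(i)}$ comes from an unexposed row. By Lemma 4, the conditional mean of the last sum is at most $C$ times that of $N'$. This proves (4).

*Conclusion.* We prove the lemma with $\Xi$ in place of $|T|$, by induction on $\ell$ and for all $\beta$ at once. The case $\ell=0$ is (4) with $r=0$.

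Let $E_r$ be the event that $N>r$ and that $(j_1,\dots,j_{\ell-1})$ is a subsequence of $(b_1,\dots,b_r)$. By (4) and then (3), the expectation to be bounded is at most
$$\sum_r\mathbb E[\Xi^\beta;E_r,\,b_{r+1}=j_\ell]\le C\pi_{j_\ell}\sum_r\mathbb E[\Xi_r^{2\beta+2};E_r]\le C\pi_{j_\ell}\,\mathbb E\Big[\Xi^{2\beta+4};\bigcup_rE_r\Big].$$
The induction hypothesis completes the proof. $\square$

Let $n_j$ be the number of occurrences of $j$ among the heads. Summing Lemma 5 over the possible orders gives
$$\mathbb E\big[|T|^\beta;\ n_j\ge k_j\text{ for all }j\big]\le C\prod_j\pi_j^{k_j},\tag{5}$$
where $C$ depends on $(k_j)$ only through $\sum_j k_j$. Note that a single walker that revisits a vertex has some $n_j\ge2$.

Given the graph, define three probabilities:

* $H_i$ is the probability that a walker visits $i$;
* $H_i^A$ is the probability that it reaches $i$ along a path contained in the set $A$;
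* $\varrho_i$ is the probability that a walk started at $i$ returns to $i$.

The first two do not depend on row $i$.

**Lemma 6.** *For $A\subseteq[n]$ and every integer $q\ge2$:*

1. *$\mathbb EH_i\le C\pi_i$ and $\mathbb E\sum_i(H_i-H_i^A)\le C\pi(A^c)$.*
2. *$\mathbb E\sum_i(H_i^A)^q\le C\sum_{j\in A}\pi_j^q$.*
3. *$\mathbb E[\varrho_i\mid\text{all rows except }i]\le CH_i$.*

*Proof.* Part 1 follows from (5), since the second expectation is at most $\sum_{j\notin A}\mathbb E[|T|;n_j\ge1]$.

The left side of part 2 is the expected number of vertices that all $q$ walkers reach within $A$. If there is such a vertex, each walker after the first meets the range of its predecessors for the first time at a vertex of $A$. That arrival is a discovery with a repeated head. Hence $\sum_{j\in A}(n_j-1)^+\ge q-1$.

By (5), the expectation is at most $C$ times a finite sum of products $\prod_h\sum_{j\in A}\pi_j^{k_h}$, where $k_h\ge2$ and $\sum_h(k_h-1)=q-1$. Jensen's inequality gives
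$$\sum_{j\in A}\pi_j^{k}\le\Big(\sum_{j\in A}\pi_j^q\Big)^{(k-1)/(q-1)}\qquad(2\le k\le q),$$
which proves part 2.

For part 3, write $\varrho_i=\sum_jP_{ij}h_{ji}$, where $h_{ji}$ is the probability of hitting $i$ from $j$. The $h_{ji}$ do not depend on row $i$. Now use $\mathbb EP_{ij}\le C\pi_j$ and $\sum_j\pi_jh_{ji}=H_i$. $\square$

## 3. Proof of Theorem 1

By passing to almost surely convergent subsequences and conditioning, we may assume that the types are deterministic. The empirical laws of the $u_j$ are then uniformly integrable, so $U=O(n)$ and $\max_j u_j=o(n)$.

Put $\bar R_i^{>t}=\sum_{l>t}(uP^l)_i$. We first show that
$$\lim_{t\to\infty}\limsup_{n\to\infty}\mathbb P(\bar R^{>t}_\xi>\eta)=0\qquad\text{for all }\eta>0.\tag{6}$$

Let $e_i=\sum_{j\ne i}|p_{ij}-p'_{ij}|$, where $p'_{ij}=1\wedge(v_iw_j/\theta n)$. Then $\sum_i e_i=o(n)$. Couple our graph optimally, edge by edge, with the graph $G'$ having edge probabilities $p'_{ij}$. Section 2 applies to $G'$ for a small fixed $\delta$ and all large $n$.

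By (5), a walker in $G'$ makes more than $t$ steps with probability at most $C/t+C\sum_j\pi_j^2=C/t+o(1)$. Walkers in the two graphs can be coupled until they reach a vertex whose two rows differ. Reaching $i$ in $G'$ is independent of the two $i$th rows. So the coupling fails with probability at most $C\sum_i\pi_i(e_i\wedge1)$, which is $o(1)$ by uniform integrability. Therefore the probability $\sigma_t$ that a walker in the original graph makes more than $t$ steps satisfies
$$\limsup_n\sigma_t\le C/t.$$

From now on we work in the original graph. Call $i$ *good* if $v_i\le k$ and $e_i\le1/4$. For large $n$, a good vertex has $\max_jp_{ij}\le1/2$ and $\lambda_i\le C_k$. Hence $\mathbb P(D_i=0)\ge1/C_k$.

Let $H_i^{>t}$ be the probability, given the graph, that a walker first visits $i$ after time $t$. It is independent of $D_i$. Since a walker dies at most once,
$$\sum_{i\text{ good}}\mathbb EH_i\le C_k,\qquad \sum_{i\text{ good}}\mathbb EH_i^{>t}\le C_k\sigma_t.$$
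For good $i$ we also have $\mathbb E\varrho_i\le\sum_jp_{ij}\mathbb Eh_{ji}\le e_i+C_k\mathbb EH_i$.

So, on the event that $\xi$ is good, $UH_\xi$ is tight, $\varrho_\xi\to0$ in probability, and $UH_\xi^{>t}$ has mean at most $C_k\sigma_t$. Separating first visits from later visits gives, whenever $\varrho_i<1$,
$$\bar R_i^{>t}\le UH_i^{>t}+UH_i\frac{\varrho_i}{1-\varrho_i}.$$
Since $\lim_k\liminf_n\mathbb P(\xi\text{ is good})=1$, (6) follows. In particular $\mathbb P(R_\xi=\infty)\to0$.

For $0<s<1$, let $R(s)$ and $\mathcal R(s)$ be defined with all damping factors multiplied by $s$. By [11], $R_\xi(s)\Rightarrow\mathcal R(s)$. By dominated convergence, $\mathcal R(s)\to\mathcal R$ in $L^1$ as $s\uparrow1$. Finally,
$$|R_\xi-R_\xi(s)|\le\bar R_\xi^{>t}+(1-s^t)\sum_{l\le t}(uP^l)_\xi,$$
and the last sum has mean at most $(t+1)U/n$. Let $n\to\infty$, then $s\uparrow1$, then $t\to\infty$. $\square$

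## 4. Large ranks come from hubs

From now on Assumption B holds, and constants may depend on the law of the types. We write $\mathbb E_n$ for expectation given the types.

Assumption A follows from Assumption B. Indeed, $|f(t)-(t\wedge1)|\le t(t\wedge1)$, so (1) follows from $L/n\to\theta$ and dominated convergence. Thus Theorem 1 applies.

Since $m>0$, we have $u=1+w+Q\le C(1+Y)$. Karamata's theorem gives, for $q>\alpha$ and $y\ge1$,
$$\mathbb E[u;Y>y]\le Cy\bar F(y),\qquad \mathbb E[u^q;Y\le y]\le Cy^q\bar F(y).\tag{7}$$

### 4.1 Two preliminary bounds

Fix $\delta$ so small that $1/\delta>2\mathbb Eu$, $\delta<\theta/2$ and $\mathbb P(w\ge\delta,v\le1/\delta)>2\delta$. Let $\Omega_n$ be the event (2).

**Lemma 7.** *$\mathbb P(\Omega_n^c)=O(n\bar F(n))=o(1)$ and $\mathbb E[U;\Omega_n^c]=O(n^2\bar F(n))$.*

*Proof.* The conditions on $L$ and $I$ fail with exponentially small probability. Let $b=m\delta^2/2$ and $U'=\sum_j u_j\mathbf 1\{Y_j\le bn\}$. With probability $1-O(n\bar F(n))$, all $Y_j\le bn$. In that case $U=U'$ and the condition on $\max_j w_j$ holds. By (7), $\mathbb E[U-U']=O(n^2\bar F(n))$.

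Choose $\vartheta\in(0,1)$ with $1+\vartheta<\alpha$. Then $\mathbb E[u^2;Y\le bn]\le Cn^{1-\vartheta}$. For large fixed $q$, Rosenthal's inequality and (7) give
$$\mathbb E|U'-\mathbb EU'|^q\le C\big(n^{q+1}\bar F(n)+n^{q-\vartheta q/2}\big)\le Cn^{q+1}\bar F(n).$$
Since $\mathbb EU'\le n/(2\delta)$, it follows that $\mathbb E[U';U'>n/\delta]=O(n^2\bar F(n))$. This proves the first claim. The second follows from
$$\mathbb E[U;\Omega_n^c]\le\mathbb E[U-U']+\mathbb E[U';U'>n/\delta]+(n/\delta)\mathbb P(\Omega_n^c).\qquad\square$$

**Lemma 8.** *For all $y\ge0$,*
$$\mathbb E\Big[\sum_iH_i\mathbf 1\{nH_i>y\};\Omega_n\Big]\le C(1+y)\bar F(1+y).$$

*Proof.* For $y\le1$, use Lemma 6(1). For $y>1$, take $A=\{j:Y_j\le y\}$ and an integer $q>\alpha$. Distinguishing whether $H_i^A\le H_i/2$ gives
$$H_i\mathbf 1\{nH_i>y\}\le2(H_i-H_i^A)+2(2n/y)^{q-1}(H_i^A)^q.$$
Now apply Lemma 6, the bound $\pi_j\le u_j/n$, and (7). $\square$

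### 4.2 Hubs

Let $x=x_n$ be as in (b) or (c), or let $x=a_n$ in case (d). Put $\mu_n=n\bar F(x)$ and $y_n=1+\gamma_nx$. In all three cases $x\to\infty$, $x=o(n)$, and
$$\mathbb P(v>\eta n\mid Y>\varepsilon x)\to0\quad\text{for all }\eta,\varepsilon>0,\tag{8}$$
$$y_n\bar F(y_n)=o(\mu_n).\tag{9}$$
In case (b), (8) follows from the tightness hypothesis, and (9) holds because $y_n\asymp x=o(n)$. In cases (c) and (d), (8) follows from $n\mathbb P(v>\eta n)\to0$ and $\liminf\mu_n>0$. Statement (9) holds in (c) because $\mu_n\to\infty$, and in (d) because $y_n\to\infty$ and $\mu_n\to1$.

Fix $\varepsilon\in(0,1)$ and an integer $k\ge1$. Define
$$B=\{h:Y_h>\varepsilon x\},\qquad B_k=\{h\in B:Y_h\le kx\},\qquad J=\{j:u_j\vee v_j\le k\}.$$
The vertices of $B$ are the *hubs*. For large $n$, the sets $J$ and $B$ are disjoint.

The *weight* of a path is the product of the entries of $M$ along it. Its *mass* is its weight times the value of $Q$ at its first vertex. For $h\in B_k$, consider self-avoiding paths consisting of $h$ and at most $k$ vertices of $J$. Define:

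* $S_h$, the total mass of such paths that end at $h$;
* $O_h(i)$, the total weight of such paths from $h$ to $i$.

Both include the path of length zero. Note that $\sum_iO_h(i)\le k+1$.

On $\Omega_n$, for $a,b\in J$ and $h\in B_k$,
$$p_{ab}\le\frac{C_k}n,\qquad p_{ah}\le\frac{C_kx}n,\qquad p_{ha}\le\frac{C_kv_h}n,\qquad \mathbb E_nP_{ha}\le\frac{C_k}n.\tag{10}$$
The first bound gives a *counting rule*. A weakly connected digraph on at most $2k$ vertices has, in expectation, at most $C_kn$ copies inside $J$. It has at most $C_k/n$ expected copies containing two prescribed distinct vertices.

A *test function* is a bounded Lipschitz function $\phi:[0,\infty)^2\to[0,\infty)$ such that, for some $r_0>0$, $\phi(r,y)=0$ whenever $r\le r_0$. We allow any bounded nonnegative values for $\phi(\infty,\cdot)$. Constants may now depend on $\phi$. Define
$$\Phi_h=\sum_i\phi\big(Y_hO_h(i)/x,\;Y_i/x\big),\qquad \Psi^{\varepsilon,k}=\sum_{h\in B_k}\Phi_h.$$
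Since $\phi(r,y)\le Cr$, we have $\Phi_h\le C_k$. The limiting counterpart is
$$\Phi^{(k)}(t)=\sum_{a\in\mathfrak T^{(k)}}\phi(t\Pi_a,\;t\mathbf 1\{a=o\}).$$
Here $\mathfrak T^{(k)}$ consists of the vertices of depth at most $k$ whose path from the root, root excluded, has $u\vee v\le k$ throughout. As $k\to\infty$, $\Phi^{(k)}(t)$ increases to the corresponding sum $\Phi(t)$ over $\mathfrak T$.

**Lemma 9.** *Fix $\ell$ and condition on $1,\dots,\ell\in B_k$. Then $\Omega_n$ has probability tending to one, and the following hold.*

1. *$\Phi_1,\dots,\Phi_\ell$ converge jointly to independent copies of $\Phi^{(k)}(\tau)$, where $\tau$ is independent of $\mathfrak T$ and has density proportional to $t^{-\alpha-1}$ on $(\varepsilon,k]$.*
2. *$x^{-1}|S_1-Q_1-m_kw_1|\,\mathbf 1_{\Omega_n}\to0$ in $L^1$, where the constants $m_k$ increase to $m$.*

*Proof.* The other types are still i.i.d. By (8) and $x=o(n)$, the conditioned vertices have $(u_h+v_h)/n\to0$ in probability. By Assumption B(4), the vectors $(Y_h/x,v_h,\zeta_h)$ converge to independent copies of $(\tau,v_o,\zeta_o)$.

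By Skorokhod representation, it suffices to treat deterministic types for $1,\dots,\ell$ such that these vectors converge and $u_h+v_h=o(n)$. Then $\mathbb P(\Omega_n)\to1$, and in probability
$$L/n\to\theta,\qquad n^{-1}\sum_jw_j\to\mathbb Ew,\qquad \max_jw_j/n\to0.$$
The $o(1)$ terms below depend on the types and tend to zero in probability.

Uniformly over $a$ with $v_a$ bounded and $j\ne a$, we have $p_{aj}=(1+o(1))v_aw_j/(\theta n)$ and $\sum_jp_{aj}^2=o(1)$. By Le Cam's Poisson approximation, row $a$ is within $o(1)$ in total variation of a Poisson$(d(v_a))$ number of independent picks with probabilities proportional to $w_j$.

*Part 1.* Start from those $h\le\ell$ for which $v_h$ has a finite limit. Explore outwards for $k$ steps, continuing only through $J$. The number of picks is tight. With high probability they are distinct and avoid $1,\dots,\ell$. By the law of large numbers, their types, together with the indicators of membership in $J$, are asymptotically independent and $w$-biased. The explorations therefore converge to independent copies of $\mathfrak T^{(k)}$. Since $Y_i/x\to0$ uniformly on $J$, the corresponding $\Phi_h$ converge as claimed.

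Now suppose $v_h\to\infty$. Then $\lambda_h\to\infty$ and $D_h\to\infty$ in probability. For $i\ne h$, write $O_h(i)=\sum_{j\in J}M_{hj}O'_j(i)$, where $O'_j(i)$ is the weight of the self-avoiding paths from $j$ to $i$ in $J$ with at most $k$ vertices.

The $O_j'$ do not depend on row $h$, and $\sum_iO'_j(i)^2\le k^2$. For $j\ne j'$, the counting rule gives $\mathbb E_n\sum_iO'_j(i)O'_{j'}(i)\le C_k/n$. Hence, on $\Omega_n$,
$$\mathbb E_n\Big[\sum_{i\ne h}O_h(i)^2\,\Big|\,\text{row }h\Big]\le C_k\Big(\frac1{D_h\vee1}+\frac1n\Big).$$
So with high probability only $i=h$ contributes to $\Phi_h$. This matches the convention that $\mathfrak T=\{o\}$ when $v_o=\infty$.

*Part 2.* A Poisson$(d)$ variable $D$ satisfies $\mathbb E(1+D)^{-1}=(1-e^{-d})/d$. Hence, uniformly over $a\in J$ and $j\neq a$,
$$\mathbb E_nM_{aj}=s_n\zeta_ap_{aj}\,\mathbb E_n\frac1{1+D_a-X_{aj}}=(1+o(1))\frac{\zeta_ag(v_a)w_j}{n\,\mathbb Ew}.$$
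A self-avoiding path uses distinct rows, so its expected weight factorizes. The law of large numbers gives $\mathbb E_nS_1=Q_1+(m_k+o(1))w_1$, where
$$m_k=\frac{\mathbb E[Q\zeta g(v);u\vee v\le k]}{\mathbb Ew}\sum_{l=0}^{k-1}\Big(\frac{\mathbb E[w\zeta g(v);u\vee v\le k]}{\mathbb Ew}\Big)^l\ \uparrow\ m.$$

Two paths ending at vertex $1$ and otherwise disjoint have independent masses. Two paths that meet in $J$ form a connected digraph in $J$, together with one or two edges into vertex $1$. Each nontrivial path has mass at most $k$. By (10) and the counting rule, on $\Omega_n$,
$$\operatorname{Var}_nS_1\le C_kn\big(x/n+x^2/n^2\big)=o(x^2).$$
The same counting gives $\mathbb E_nS_1\le C_kx$ on $\Omega_n$. Bounded convergence finishes the proof. $\square$

### 4.3 The approximation

For a vector $z$, write $\Psi(z)=\sum_i\phi(z_i/x,Y_i/x)$. Call a random variable $\Delta=\Delta(n,k,\varepsilon)$ *negligible* if
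$$\lim_{\varepsilon\to0}\limsup_{k\to\infty}\limsup_{n\to\infty}\ \mu_n^{-1}\,\mathbb E[|\Delta|;\Omega_n]=0.$$

**Proposition 10.** *$\Psi(R)-\Psi^{\varepsilon,k}$ is negligible.*

*Proof.* All expectations in this proof are restricted to $\Omega_n$. A *first-arrival path* is a path that visits its endpoint only once. Let $V_i$ be the total mass of first-arrival paths ending at $i$. Then $V_i\le UH_i\le nH_i/\delta$, so Lemma 8 gives
$$\mathbb E\sum_iV_i\mathbf 1\{V_i>r_0x/2\}\le Cx\mu_n.\tag{11}$$

**Step 1: remove returns.** The total weight of first-return loops at $i$ is at most $\varrho_i\wedge(1-\gamma_n)$. Hence $V_i\le R_i\le V_i/\max(1-\varrho_i,\gamma_n)$, and $R_i=0$ if $V_i=0$. In particular, $R_i>r_0x$ implies $nH_i>\delta r_0\gamma_nx$, also when $\gamma_n=0$.

Fix $\eta\in(0,1/2)$. Since $H_i$ does not depend on row $i$, Lemmas 6(3) and 8 and statement (9) give
$$\mathbb E\#\{i:R_i>r_0x,\ \varrho_i>\eta\}\le\frac C\eta\,\mathbb E\sum_iH_i\mathbf 1\{nH_i>\delta r_0\gamma_nx\}\le\frac C\eta\,y_n\bar F(y_n)=o(\mu_n).$$
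Every other vertex with $R_i>r_0x$ has $V_i>r_0x/2$ and $R_i-V_i\le2\eta V_i$. By (11), these vertices contribute at most $C\eta\mu_n$ to $\mathbb E|\Psi(R)-\Psi(V)|$. Since $\eta$ is arbitrary, $\Psi(R)-\Psi(V)$ is negligible.

**Step 2: remove paths without hubs.** Write $V=V^0+V^1$, where $V^0$ counts the paths that avoid $B$. Then $V_i^0\le UH_i^{B^c}$. For any $\eta>0$,
$$|\Psi(V)-\Psi(V^1)|\le C\#\{i:V_i^0>\eta x\}+C\eta\,\#\{i:V_i>r_0x\}.$$
Fix an integer $q>\alpha$. By Lemma 6(2), (7) and (11), the mean of the right side is at most
$$C(\eta x)^{-q}\,n\,\mathbb E[u^q;Y\le\varepsilon x]+C\eta\mu_n\le C\big(\eta^{-q}\varepsilon^{q-\alpha}+\eta+o(1)\big)\mu_n.$$
Taking $\eta=\varepsilon^{(q-\alpha)/(2q)}$ shows that $\Psi(V)-\Psi(V^1)$ is negligible.

**Step 3: factor the remaining paths at the hub.** We show that $x^{-1}\|V^1-\sum_{h\in B_k}S_hO_h\|_1$ is negligible.

The product $S_hO_h(i)$ sums over concatenations of a path into $h$ and a path out of $h$. If a concatenation is not self-avoiding, its two parts meet in $J$. By (10) and the counting rule, such concatenations have total expected mass at most $C_kn\cdot(x/n)\cdot(1/n)=o(x)$ per hub. Since $\mathbb E|B_k|=O(\mu_n)$ for fixed $\varepsilon$, they can be ignored.

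Each self-avoiding concatenation is counted exactly once in $V^1$. It remains to bound the mass of the other paths counted in $V^1$.

For a single walker and $h\in B$, let $\mathcal B_h$ be the event that $h\in T$ and at least one of the following occurs:

* $h\notin B_k$;
* $|T|>k$;
* $T\not\subseteq J\cup\{h\}$;
* $n_j\ge2$ for some $j\in J\cup\{h\}$.

If $h\in T$ and $\mathcal B_h$ fails, every initial segment of the trajectory that contains $h$ is a self-avoiding concatenation. A trajectory has $|T|$ first-arrival initial segments. The mass of a path is at most $U$ times the probability that the walker begins with it. So, given the types, the remaining expected mass is at most $U\sum_{h\in B}\mathbb E_n[|T|;\mathcal B_h]$. By (5), this is at most
$$C\sum_{h\in B\setminus B_k}u_h+C\sum_{h\in B_k}u_h\Big(\frac1k+\sum_{j\notin J\cup\{h\}}\pi_j+\pi_h+\sum_{j\in J}\pi_j^2\Big).$$
The last two terms in the bracket are at most $C_kx/n=o(1)$. Using $\pi_j\le u_j/n$, independence of the types and (7), the mean is at most
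$$Cx\mu_n\Big(k^{1-\alpha}+\varepsilon^{1-\alpha}\big(k^{-1}+\mathbb E[u;u\vee v>k]\big)+o(1)\Big).$$
The bracket tends to zero when $n\to\infty$ and then $k\to\infty$, as required.

**Step 4: replace $S_h$ by $Y_h$.** Put $\widetilde V=\sum_{h\in B_k}Y_hO_h$. We must bound $\sum_{h\in B_k}|S_h-Y_h|\,\|O_h\|_1$. Write
$$|S_h-Y_h|\le|S_h-Q_h-m_kw_h|+(m-m_k)w_h.$$
By Lemma 9(2) and $\|O_h\|_1\le k+1$, the first term contributes $o(x\mu_n)$ in mean.

For the second term we need a bound on $\|O_h\|_1$ that is uniform in $k$. In the notation of Lemma 9, Lemmas 4(3) and 6(1) give
$$\mathbb E_n\|O_h\|_1\le1+C\sum_{j\in J}\pi_j\,\mathbb E_n\|O'_j\|_1\le1+C\,\mathbb E_n\sum_iH_i\le C.$$
So the second term contributes at most $C(m-m_k)\varepsilon^{1-\alpha}x\mu_n$ for large $n$. Since $\phi$ is Lipschitz, Steps 3 and 4 show that $\Psi(V^1)-\Psi(\widetilde V)$ is negligible.

**Step 5: separate the clusters.** A vertex contributes equally to $\Psi(\widetilde V)$ and to $\Psi^{\varepsilon,k}$, unless it lies in the supports of two different vectors $O_h$. Since $\phi(r,y)\le Cr$,
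$$|\Psi(\widetilde V)-\Psi^{\varepsilon,k}|\le C_k\sum_{h\ne h'\in B_k}\sum_iO_h(i)\mathbf 1\{O_{h'}(i)>0\}.$$
Paths from $h$ and $h'$ with a common endpoint form a connected digraph in $J$, together with one edge out of each hub. Apply the bound on $\mathbb E_nP_{ha}$ in (10) to the first edge and the bound on $p_{h'a}$ to the second. The inner sum then has conditional mean at most $C_kn\cdot(1/n)\cdot(v_{h'}/n)$.

The total mean is therefore at most
$$C_k\,n\bar F(\varepsilon x)\,\mathbb E[v;Y>\varepsilon x]=o(\mu_n),$$
because $\mathbb Ev<\infty$. $\square$

## 5. Proof of Theorem 2 and Corollary 3

We have $n\mathbb P(1\in B_k)\sim(\varepsilon^{-\alpha}-k^{-\alpha})\mu_n$. Exchangeability and Lemma 9 with $\ell=1$ give
$$\mu_n^{-1}\mathbb E\Psi^{\varepsilon,k}\to \Lambda^{\varepsilon,k}:=\int_\varepsilon^k\mathbb E\Phi^{(k)}(t)\,\alpha t^{-\alpha-1}dt,$$
and the same limit holds if the expectation is restricted to $\Omega_n$.

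As $k\to\infty$ and $\varepsilon\to0$, $\Lambda^{\varepsilon,k}$ increases to
$$\Lambda(\phi)=\int_0^\infty\mathbb E\Phi(t)\,\alpha t^{-\alpha-1}dt.$$
For the indicator of $\{r>b\}$, this integral equals $b^{-\alpha}\,\mathbb E\sum_a\Pi_a^\alpha=Kb^{-\alpha}$. In particular $\Lambda(\phi)<\infty$. Applying Proposition 10 to test functions that approximate $\mathbf 1\{r>1\}$ from above and below, we obtain
$$\mathbb P(R_\xi>x_n,\ \Omega_n)\sim K\bar F(x_n).\tag{12}$$
These arguments apply equally along subsequences of $n$.

**Proof of (a).** Let $z_l\to\infty$ be continuity points of the law of $\mathcal R$. By Theorem 1 and Lemma 7, we can choose an increasing sequence $n_l$ such that $z_l\le a_{n_l}/l$ and, at $n=n_l$,
$$|\mathbb P(R_\xi>z_l,\Omega_n)-\mathbb P(\mathcal R>z_l)|\le\bar F(z_l)/l.$$
Statement (12), in the setting of (c), gives $\mathbb P(\mathcal R>z_l)\sim K\bar F(z_l)$. Monotonicity and regular variation remove the restriction to continuity points.

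**Proof of (b).** Here $\gamma_n$ is eventually bounded away from zero, and $\sum_iR_i\le U/\gamma_n$. By Lemma 7,
$$\mathbb P(R_\xi>x,\Omega_n^c)\le\frac{C\,\mathbb E[U;\Omega_n^c]}{nx}\le C\,\frac{n\bar F(n)}{x\bar F(x)}\,\bar F(x)=o(\bar F(x)).$$
The last step uses Potter's bound, $\alpha>1$ and $n/x\to\infty$. Combine this with (12) and (a).

**Proof of (c).** Lemma 9 with $\ell=2$ and the bound $\Phi_h\le C_k$ give
$$\mathbb E(\Psi^{\varepsilon,k})^2=\big((\Lambda^{\varepsilon,k})^2+o(1)\big)\mu_n^2+O(\mu_n).$$
Since $\mu_n\to\infty$, we get $\Psi^{\varepsilon,k}/\mu_n\to\Lambda^{\varepsilon,k}$ in probability. Proposition 10 and $\mathbb P(\Omega_n)\to1$ then give $\Psi(R)/\mu_n\to\Lambda(\phi)$ in probability. Approximate $\mathbf 1\{r>1\}$ as before and use (a).

**Proof of (d).** Now $\mu_n\to1$. Expanding the product $\prod_h\big(1-\mathbf 1\{h\in B_k\}(1-e^{-\Phi_h})\big)$ gives
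$$\mathbb Ee^{-\Psi^{\varepsilon,k}}=\sum_{\ell=0}^n(-1)^\ell\binom n\ell\mathbb P(1\in B_k)^\ell\;\mathbb E\Big[\prod_{h\le\ell}(1-e^{-\Phi_h})\,\Big|\,1,\dots,\ell\in B_k\Big].$$
The $\ell$th term is at most $C_\varepsilon^\ell/\ell!$ in absolute value. By Lemma 9, the sum converges to
$$\exp\Big(-\int_\varepsilon^k\big(1-\mathbb Ee^{-\Phi^{(k)}(t)}\big)\alpha t^{-\alpha-1}dt\Big).$$
Proposition 10 and monotone convergence now give
$$\mathbb Ee^{-\Psi(R)}\to\exp\Big(-\int_0^\infty\big(1-\mathbb Ee^{-\Phi(t)}\big)\alpha t^{-\alpha-1}dt\Big).$$
This is the Laplace functional of the claimed limit. That process has on average $Kr^{-\alpha}$ points with first coordinate above $r$, which is finite and continuous in $r$. Convergence of the Laplace functionals for all test functions therefore proves (d). $\square$

**Proof of Corollary 3.** Both $\#\{i:Y_i>ta_n\}$ and its lower bound $\#\{i:Y_i>ta_n,\ R_i>ta_n/2\}$ converge to Poisson$(t^{-\alpha})$, the latter by (d). Hence they are equal with high probability. The vertices with the largest values of $Y$ therefore correspond, in order, to the roots of the limiting clusters.

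Since $\Pi_a\le1$, the largest first coordinate is $\Gamma_1^{-1/\alpha}$. This gives both statements about maxima.

If $\|\zeta\|_\infty<1$, each root is the strict maximum of its cluster, so the first places agree. In the limit, the second places differ exactly when $D_o\ge1$ in the first cluster and $\Gamma_1^{-1/\alpha}\zeta_o/D_o>\Gamma_2^{-1/\alpha}$. Since $\Gamma_1/\Gamma_2$ is uniform on $(0,1)$, this event has probability $\mathbb E[(\zeta_o/D_o)^\alpha;D_o\ge1]$. $\square$

## 6. Sharpness

**In (b), $o(n)$ cannot be replaced by $O(n)$.** If $Q$ is bounded, then $R_i\le n\|Q\|_\infty/\gamma_n$. The ratio in (b) is therefore zero at $x_n=Cn$ for large $C$.

**In (c), $o(a_n)$ cannot be replaced by $ba_n$ for any $b>0$.** When $\gamma_na_n\to\infty$, Corollary 3 shows that no rank exceeds $ba_n$ with limiting probability $e^{-b^{-\alpha}}>0$.

**In (d), the condition $\gamma_na_n\to\infty$ cannot be weakened.** The obstruction comes from small closed sets, which are known to absorb PageRank when the damping factor approaches one [1].

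Take $Q\equiv\zeta\equiv v\equiv1$, which gives classical PageRank with damping factor $1-\gamma_n$. Suppose $\gamma_na_n\le b$ along a subsequence. Call a pair of vertices *closed* if each is the only out-neighbour of the other. Both vertices of a closed pair have rank at least $1/\gamma_n\ge a_n/b$.

Let $N_2$ be the number of closed pairs. On $\Omega_n$ we have $L\le Cn$, so each pair in $I$ is closed with conditional probability at least $1/(Cn^2)$. Thus $\mathbb E_nN_2\ge1/C$. For two distinct pairs, the events of being closed are either independent or mutually exclusive. Hence $\mathbb E_nN_2^2\le\mathbb E_nN_2+(\mathbb E_nN_2)^2$, and a closed pair exists with conditional probability at least $1/(C+1)$.

The event $\Omega_n\cap\{\max_iY_i\le a_n/(2b)\}$ depends only on the types and has a positive limiting probability. Therefore $\max_iR_i\ge2\max_iY_i$ with probability bounded away from zero along the subsequence. The conclusion of (d) would imply $\max_iR_i/\max_iY_i\to1$, so it fails. In this example, the conclusion of (d) holds if and only if $\gamma_na_n\to\infty$.

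With $\gamma_n=0$, the same example has vertices of infinite rank with probability bounded away from zero. So the weak convergence in Theorem 1 cannot be strengthened to Wasserstein-1 convergence.
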